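\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}

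\begin{document}

\title{Ramanujan complexes that are not strongly Ramanujan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two definitions of a Ramanujan complex are in use for finite quotients of the building of
$\PGL_d(F)$. The original one constrains the spectrum on vertices, and the strong one constrains
the spectrum on cells of all dimensions. They are known to agree for $d\le 3$.

We prove that they differ in general. Let $F$ be a local field of positive characteristic with
residue field $\F_q$. For every composite $d$, with five pairs $(d,q)$ excepted, we construct an
infinite tower of Ramanujan complexes which already fail to be Ramanujan on edges. For $d>4$ these
complexes violate the Riemann hypothesis for the geodesic flow on chambers. For $d=4$ they satisfy
the Riemann hypothesis for all geodesic flows, so that hypothesis does not characterize strongly
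Ramanujan complexes. We also find strongly Ramanujan complexes which are not completely Ramanujan.

The examples come from an exact criterion for the occurrence of Speh representations in the
automorphic spectrum of a division algebra over $\F_q(t)$, at an infinite family of tame levels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A finite regular graph is Ramanujan if its nontrivial spectrum lies in the spectrum of the covering
tree. In higher dimension one replaces the tree by the Bruhat--Tits building $\cB$ of $G=\PGL_d(F)$,
where $F$ is a non-archimedean local field with residue field $\F_q$. A quotient
$X=\Gamma\backslash\cB$ by a cocompact lattice has cells of dimensions $0,\dots,d-1$, and one has to
decide on which of them the spectrum is measured.

The options are most easily compared through $L^2(\Gamma\backslash G)$. Let us call an irreducible
unitary $G$-representation \emph{exceptional} if it is infinite dimensional and not tempered.
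Then $X$ is
\begin{itemize}
\item \emph{Ramanujan} if no exceptional subrepresentation of $L^2(\Gamma\backslash G)$ is spherical;
\item \emph{Ramanujan in dimension $i$} if no exceptional subrepresentation has a nonzero vector
fixed by the stabilizer of an $i$-cell;
\item \emph{strongly Ramanujan} if no exceptional subrepresentation is Iwahori-spherical;
\item \emph{completely Ramanujan} if there are no exceptional subrepresentations.
\end{itemize}
The first notion is that of Lubotzky, Samuels and Vishne \cite{LSV}, who built on \cite{CSZ}, see
also \cite{Li}. It says that the nontrivial joint spectrum of the Hecke operators on the vertices of
$X$ lies in their joint spectrum on $\cB$. The second and fourth notions go back to First \cite{Fir}.
The third appears, under various names, in \cite{Kan,Fir,Kam,LLP}. It imposes the Ramanujan condition
on all $G$-equivariant operators on cells. It is the hypothesis of the cutoff theorems in
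\cite{LLP,ChPa}, and the surveys \cite{Lub,LuPa} take it as the definition of a Ramanujan complex.

This raises a basic question: \emph{is every Ramanujan complex strongly Ramanujan?} For $d\le3$ the
answer is yes, see \cite{KLW} and \cite[Proposition 6.31]{Fir}. First points out that the argument
breaks down for $d\ge4$, because then $G$ has exceptional representations which are
Iwahori-spherical but not spherical. That does not decide the matter, since one needs a lattice
for which such a representation occurs while no spherical exceptional representation does. The
Ramanujan complexes of \cite{LSV} are completely Ramanujan \cite{Fir}, and Lubotzky and Parzanchevski
\cite[\S 3]{LuPa} observed that all known constructions give strongly Ramanujan complexes. To our
knowledge the question has remained open for every $d\ge 4$. Our main result answers it negatively.

\begin{mainthm}\label{thm:A}
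\textup{(see Theorem \ref{thm:main})}\\
Let $F$ have positive characteristic, let $d$ be composite and suppose that
\[
(d,q)\notin\{(4,2),\,(4,3),\,(4,5),\,(8,2),\,(8,3)\}.
\]
There is a tower of finite simplicial complexes $X_n=\Gamma_n\backslash\cB$, with injectivity radius
tending to infinity, such that every $X_n$ is Ramanujan but not Ramanujan in dimension $1$.
In particular no $X_n$ is strongly Ramanujan.
\end{mainthm}

The failure is uniform in $n$. There is a self-adjoint $G$-equivariant operator on edges which has,
on all the $X_n$, one and the same nontrivial eigenvalue larger than its norm on the building
(Corollary \ref{cor:operator}).

A regular graph is Ramanujan if and only if its Ihara zeta function satisfies the Riemann
hypothesis, and an analogous equivalence holds for $d=3$ \cite{KLW}. For general $d$ one has zeta
functions of geodesic flows on cells, which we recall in Section \ref{sec:flows}. Strongly
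Ramanujan complexes satisfy the Riemann hypothesis for these \cite{Kan,LLP}. Kang \cite{Kan} proved a
converse under a genericity assumption, and showed that such an assumption is needed on the level of
representations. Our complexes show that two natural implications fail for actual quotients of $\cB$.

\begin{mainthm}\label{thm:B}
\textup{(see Theorem \ref{thm:RH})}\\
Let $X_n$ be one of the complexes constructed for Theorem \ref{thm:A}.
\begin{enumerate}[(a)]
\item If $d>4$, the zeta function of the geodesic flow on the chambers of $X_n$ violates the Riemann
hypothesis, although $X_n$ is Ramanujan.
\item If $d=4$, the zeta functions of all geodesic flows on $X_n$ satisfy the Riemann hypothesis,
although $X_n$ is not strongly Ramanujan.
\end{enumerate}
\end{mainthm}

The same method separates the last two notions in the above list.

\begin{mainthm}\label{thm:C}
\textup{(see Theorem \ref{thm:complete})}\\
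Let $F$ have positive characteristic, with $q\equiv3\bmod 4$, and let $4\mid d$. There is a tower of
finite simplicial quotients of $\cB$, with injectivity radius tending to infinity, which are strongly
Ramanujan but not completely Ramanujan.
\end{mainthm}

Let us describe the construction. As in \cite{LSV}, our lattices are congruence subgroups in a
division algebra $D$ of degree $d$ over $\F_q(t)$. We let $D$ ramify at $0$ and $\infty$, and $F$ is
the completion at $1$. By \cite{BaRo,MoWa,Laf}, all exceptional representations come from cuspidal
representations $\sigma$ of $\GL_m$ with $m\mid d$ and $1<m<d$. This source of exceptional spectrum
was used in \cite{LSV} to produce non-Ramanujan complexes. In the opposite direction, the
constructions in \cite{LSV,Fir,EvPa,DMZ} choose a level that excludes unwanted automorphic
representations by a local condition at one place. We have to admit some $\sigma$ which are ramified
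at $1$ and exclude all those which are unramified at $1$, although the level does not see that
place. So the obstruction must be global.

We take a tame level that couples the places $0$ and $\infty$. It forces $\sigma_0$ and
$\sigma_\infty$ to be supercuspidal of depth zero, with types in a prescribed list. A cusp form of
this kind can be unramified everywhere else only if its two types are dual to each other. As soon as
Iwahori level is allowed at $1$, a condition on central characters suffices. The forms that appear
then are automorphic counterparts of Katz's hypergeometric sheaves \cite{Kat}, and we find them by
inspecting bundles on $\mathbb P^1$, in the manner of \cite{HNY}. This leads to an exact criterion
(Theorem \ref{thm:criterion}), but so far only to finitely many lattices. To get a tower we show that
imposing the stabilizer of a line as level, at any number of further places, creates no new exceptional
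representations. By the Chebotarev density theorem such levels suffice to remove all short loops.

Three cases are not settled here: fields of characteristic zero, the five pairs $(d,q)$ excluded in
Theorem \ref{thm:A}, and prime $d\ge5$. For prime $d$ there is no $m$ as above, so examples cannot come
from congruence subgroups of division algebras of degree $d$ over function fields.

Section \ref{sec:local} contains the local representation theory and Section \ref{sec:global} the
global criterion. The complexes are built in Section \ref{sec:complexes}, and their geodesic flows are
analysed in Section \ref{sec:flows}.

\section{Speh representations}\label{sec:local}

In this section $E$ is a local field of positive characteristic, with ring of integers $\cO$,
uniformizer $\varpi$ and residue field $\F_q$. We write $\nu=|\det|$, and $\times$ denotes normalized
parabolic induction from block upper triangular subgroups. The trivial and Steinberg representations
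of $\GL_n(E)$ are called $\one_n$ and $\St_n$. Characters of $E^\times$ are regarded as characters of
$\GL_n(E)$ via the determinant.

Let $\sigma$ be an irreducible tempered representation of $\GL_m(E)$, let $\ell\ge1$ and put $d=m\ell$.
The Speh representation $u(\sigma,\ell)$ of $\GL_d(E)$ is the unique irreducible quotient of
\begin{equation}\label{eq:standard}
\nu^{(\ell-1)/2}\sigma\times\nu^{(\ell-3)/2}\sigma\times\cdots\times\nu^{(1-\ell)/2}\sigma .
\end{equation}
By the uniqueness in the Langlands classification, it is tempered if and only if $\ell=1$, and it is
finite dimensional if and only if $m=1$. Write $\sigma=\delta_1\times\cdots\times\delta_s$ with the
$\delta_i$ in the discrete series. By \cite{Tad,Ber}, $u(\sigma,\ell)$ is unitary and
\begin{equation}\label{eq:product}
u(\sigma,\ell)\cong u(\delta_1,\ell)\times\cdots\times u(\delta_s,\ell).
\end{equation}
Moreover the Zelevinsky involution exchanges $u(\St_a,b)$ and $u(\St_b,a)$ \cite{Tad}. It commutes with
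$\times$ in the Grothendieck group, so
\begin{equation}\label{eq:zelevinsky}
u(\St_2,\ell)\text{ is a subquotient of }\nu^{-1/2}\one_\ell\times\nu^{1/2}\one_\ell .
\end{equation}

\subsection{Vectors fixed by parahoric subgroups} \

Let $J_a\subset\GL_n(\cO)$ be the preimage of the stabilizer in $\GL_n(\F_q)$ of the standard subspace
of dimension $a$. For $0<a<n$ its image in $\PGL_n(E)$ is the pointwise stabilizer of an edge of the
building.

\begin{lem}\label{lem:parahoric}
Let $m,\ell\ge2$ and put $\pi=u(\sigma,\ell)$.
\begin{enumerate}[(a)]
\item $\pi$ is Iwahori-spherical if and only if $\sigma$ is Iwahori-spherical.
\item The following are equivalent: $\sigma$ is spherical, $\pi$ is spherical, $\pi^{J_1}\ne0$.
\item Suppose that $\sigma^{J_1}\neq0$ and that $\sigma$ is not spherical. Then there are unitary
unramified characters $\eta,\eta_3,\dots,\eta_m$ with
\begin{equation}\label{eq:shape}
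\pi\cong\eta\,u(\St_2,\ell)\times\eta_3\one_\ell\times\cdots\times\eta_m\one_\ell ,
\end{equation}
and $\pi^{J_\ell}\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An irreducible representation is Iwahori-spherical if and only if its cuspidal support consists of
unramified characters \cite{Bor}. Apply this to \eqref{eq:standard}.

(b) Let $\overline V$ be the $\GL_n(\F_q)$-representation on the vectors of $V$ fixed by
$1+\varpi M_n(\cO)$. The functor $V\mapsto\overline V$ is exact, ignores unramified twists and turns
$\times$ into Harish-Chandra induction. The orbits of a parabolic subgroup of $\GL_n(\F_q)$ on lines
are indexed by its blocks, so Mackey's formula gives
\[
(\St_{b_1}\times\cdots\times\St_{b_s})^{J_1}\cong\bigoplus\nolimits_i\Big(\St_{b_i}^{J_1}\otimes
\bigotimes\nolimits_{i'\ne i}\St_{b_{i'}}^{\GL_{b_{i'}}(\cO)}\Big).
\]
The only parahoric subgroups that fix a nonzero vector of a Steinberg representation are the Iwahori
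subgroups. Hence:
\begin{itemize}
\item[($*$)] a product of unramified twists of $\St_{b_1},\dots,\St_{b_s}$ has a nonzero $J_1$-fixed
vector if and only if all $b_i$ equal $1$, except possibly one which equals $2$.
\end{itemize}
If $\sigma$ is spherical, then by \eqref{eq:product} $\pi$ is a product of unramified characters. So
$\pi$ is spherical, and that implies $\pi^{J_1}\ne0$. Suppose now that $\pi^{J_1}\neq0$. By part (a),
$\sigma$ is a product of unramified twists of Steinberg representations $\St_{a_i}$. In
\eqref{eq:standard} each of these is repeated $\ell\ge2$ times, and \eqref{eq:standard} has a nonzero
$J_1$-fixed vector. By ($*$) all $a_i$ equal $1$, so $\sigma$ is spherical.

(c) By ($*$) we have $\sigma=\eta\St_2\times\eta_3\times\cdots\times\eta_m$, and \eqref{eq:shape}
follows from \eqref{eq:product}. By part (a) and \eqref{eq:zelevinsky}, $\overline{u(\St_2,\ell)}$ is a
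nonzero summand of the permutation representation of $\GL_{2\ell}(\F_q)$ on subspaces of dimension
$\ell$. Frobenius reciprocity shows that $u(\St_2,\ell)^{J_\ell}\ne0$. The other factors in
\eqref{eq:shape} are spherical, so the identity double coset contributes $u(\St_2,\ell)^{J_\ell}$ to
Mackey's formula for $\pi^{J_\ell}$.
\end{proof}

\subsection{Transfer to a division algebra} \

For characters $\theta,\theta'$ of $\F_{q^n}^\times$ we write $\theta\sim\theta'$ if they lie in one
orbit of $\mathrm{Gal}(\F_{q^n}/\F_q)$. The \emph{degree} of $\theta$ is the size of its orbit, which is
the multiplicative order of $q$ modulo the order of $\theta$. We call $\theta$ \emph{regular} if it has
degree $n$. The characters of $\F_{q^d}^\times$ of degree $m$ are the $\chi\circ\Nm$, where $\chi$ is a
regular character of $\F_{q^m}^\times$ and $\Nm$ is the norm from $\F_{q^d}$ to $\F_{q^m}$.

Green \cite{Gre} parametrized the irreducible cuspidal representations $\tau_\chi$ of $\GL_m(\F_q)$ by
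the orbits of regular characters $\chi$ of $\F_{q^m}^\times$. The central character of $\tau_\chi$ is
$\chi|_{\F_q^\times}$, and $\tau_\chi^\vee\cong\tau_{\chi^{-1}}$. We say that an irreducible
representation of $\GL_m(E)$ \emph{has type $\chi$} if its restriction to $\GL_m(\cO)$ contains the
inflation of $\tau_\chi$. The representations that have such a type are the supercuspidal
representations of depth zero.

Let $\Delta$ be a central division algebra of degree $d$ over $E$, with maximal order $\cO_\Delta$ and
residue field $\F_{q^d}$. An irreducible representation of $\Delta^\times$ is \emph{tame} if it is
trivial on the kernel of $\cO_\Delta^\times\to\F_{q^d}^\times$. The characters of $\F_{q^d}^\times$ that
it contains then form one Galois orbit, because $\Delta^\times$ acts on the residue field through the
full Galois group. We need two known results.
\begin{enumerate}[(i)]
\item Call an irreducible unitary representation $\pi$ of $\GL_d(E)$ \emph{compatible} if its character
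is not identically zero on the regular elliptic set. Then there is a unique irreducible representation
$\LJ(\pi)$ of $\Delta^\times$ whose character agrees with that of $\pi$ on matching regular elliptic
classes, up to a constant sign \cite[Theorem 2.5]{BaRo}. On the discrete series $\LJ$ is the
Jacquet--Langlands correspondence.
\item Let $\sigma$ be unitary supercuspidal and let $\St(\sigma,\ell)$ be the discrete series
subrepresentation of \eqref{eq:standard}. Then $\LJ(\St(\sigma,\ell))$ is tame if and only if $\sigma$
has depth zero. If $\sigma$ has type $\chi$, then $\LJ(\St(\sigma,\ell))$ contains $\chi\circ\Nm$. This is
the level zero matching theorem of Silberger and Zink \cite{SiZi}, see also \cite{BuHe,SeSt}.
\end{enumerate}
The next lemma is a standard consequence, of which we include a proof.

\begin{lem}\label{lem:transfer}
Let $m,\ell\ge2$ and let $\theta$ be a character of $\F_{q^d}^\times$. The following are equivalent:
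\begin{itemize}
\item $u(\sigma,\ell)$ is compatible, and $\LJ(u(\sigma,\ell))$ is tame and contains $\theta$;
\item $\theta=\chi\circ\Nm$ for a regular character $\chi$ of $\F_{q^m}^\times$, and $\sigma$ has type $\chi$.
\end{itemize}
\end{lem}
\begin{proof}
In the Grothendieck group, $u(\sigma,\ell)$ is a linear combination of products of essentially
square-integrable representations, all with the same cuspidal support \cite{Zel}. Characters of
properly induced representations vanish on the regular elliptic set. So if $u(\sigma,\ell)$ is
compatible, its cuspidal support is a single segment, and in particular has no multiplicities.

Write $\sigma=\St(\rho_1,a_1)\times\cdots\times\St(\rho_s,a_s)$ with $\rho_i$ unitary supercuspidal. The
$i$-th factor contributes $\ell\ge2$ consecutive translates of a segment of length $a_i$ to the cuspidal
support. These overlap unless $a_i=1$. The $\rho_i$ are unitary and differ by real powers of $\nu$, so
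they are isomorphic. The absence of multiplicities now gives $s=1$. Thus $\sigma$ is supercuspidal.

Conversely, for supercuspidal $\sigma$ we have $u(\sigma,\ell)\equiv(-1)^{\ell-1}\St(\sigma,\ell)$ modulo
properly induced representations \cite{Zel}. Hence $u(\sigma,\ell)$ is compatible and
$\LJ(u(\sigma,\ell))=\LJ(\St(\sigma,\ell))$. Now apply (ii).
\end{proof}

\section{Automorphic forms of tame level}\label{sec:global}

From now on $F$ has positive characteristic. Let $k=\F_q(t)$, with ring of adeles $\A$, completions
$k_x$ and valuation rings $\cO_x$. The places $0,1,\infty$ have residue field $\F_q$, and we identify $F$
with $k_1$.

\subsection{Cusp forms on the projective line} \

Let $m\ge2$ and $H=\GL_m(\F_q)$. We regard $H$-representations as representations of $\GL_m(\cO_x)$
for $x\in\{0,1,\infty\}$.

\begin{lem}\label{lem:cuspforms}
Let $\tau_0,\tau_1,\tau_\infty$ be irreducible $H$-representations, with $\tau_0$ and $\tau_\infty$
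cuspidal. Consider the cuspidal automorphic representations $\sigma$ of $\GL_m(\A)$ such that $\sigma_x$
contains $\tau_x$ for $x\in\{0,1,\infty\}$ and $\sigma_x$ is spherical for all other $x$.
\begin{enumerate}[(a)]
\item If $(\tau_0\otimes\tau_1\otimes\tau_\infty)^H\ne0$, then such a $\sigma$ exists. If the central
characters of the $\tau_x$ have order dividing $\ell$, we can arrange the same for $\sigma$.
\item If $\tau_1$ is trivial and such a $\sigma$ exists, then $\tau_\infty\cong\tau_0^\vee$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\cK=\prod_x\GL_m(\cO_x)$ and let $\tau$ be the irreducible $\cK$-representation
$\tau_0\boxtimes\tau_1\boxtimes\tau_\infty$. A $\cK$-homomorphism from $\tau$ to the functions on
$\GL_m(k)\backslash\GL_m(\A)$ is the same as a function
\begin{equation}\label{eq:f}
f\colon\GL_m(k)\backslash\GL_m(\A)\to\tau^\vee\quad\text{with}\quad
f(g\kappa)=\tau^\vee(\kappa)^{-1}f(g)\quad(\kappa\in\cK).
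\end{equation}
(a) Choose a nonzero $H$-fixed vector $\xi\in\tau^\vee$ and an idele $a$ of degree one. Define
\[
f(\gamma a^n\kappa)=\tau^\vee(\kappa)^{-1}\xi\qquad(\gamma\in\GL_m(k),\ n\in\Z,\ \kappa\in\cK),
\]
and extend $f$ by zero. This is well defined because $\GL_m(k)\cap a^\Z\cK=H$. The coordinates of $f$
span a copy of $\tau$ in the compactly supported functions on $\GL_m(k)\backslash\GL_m(\A)/a^\Z$.

These functions are cuspidal. Indeed, let $N$ be the unipotent radical of a proper standard parabolic
subgroup and let $g\in\GL_m(\A)$. The value at $g$ of the constant term along $N$ is a linear form on
$\tau$, invariant under $g_0^{-1}N(k_0)g_0\cap\GL_m(\cO_0)$. By the Iwasawa decomposition this group maps
onto a conjugate of $N(\F_q)$ in $H$. As $\tau_0$ is cuspidal, the linear form is zero.

The space of cusp forms on $\GL_m(k)\backslash\GL_m(\A)/a^\Z$ is a direct sum of irreducible
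representations, so one summand $\sigma$ contains $\tau$. The assertion about its central character
follows from $\A^\times=k^\times a^\Z\prod_x\cO_x^\times$.

(b) Take $f$ as in \eqref{eq:f} and $g$ with $f(g)\ne0$. The double coset $\GL_m(k)g\cK$ corresponds to a
vector bundle $\cE$ of rank $m$ on $\mathbb P^1$. The vector $f(g)\in\tau_0^\vee\otimes\tau_\infty^\vee$
is fixed by $g^{-1}\GL_m(k)g\cap\cK\cong\Aut(\cE)$, which acts through the fibres of $\cE$ at $0$ and
$\infty$. By the Birkhoff--Grothendieck theorem $\cE$ is a sum of line bundles.

Suppose that their degrees are not all equal. Write $\cE=\cE'\oplus\cE''$, where $\cE'$ collects the
summands of maximal degree. For $n\ge1$ the global sections of $\cO(n)$ take arbitrary values at two
rational points. Hence $1+\Hom(\cE'',\cE')\subset\Aut(\cE)$ maps onto a product of unipotent radicals of
proper parabolic subgroups in $H\times H$. This contradicts the cuspidality of $\tau_0$.

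Therefore $\cE\cong\cO(n)^m$, and the image of $\Aut(\cE)$ in $H\times H$ is conjugate to the diagonal.
So $(\tau_0^\vee\otimes\tau_\infty^\vee)^H\ne0$.
\end{proof}

\subsection{The exceptional spectrum of a division algebra} \

Let $D$ be the central division algebra of degree $d$ over $k$ with invariants $1/d$ at $0$, $-1/d$ at
$\infty$ and $0$ elsewhere. Then $D_0$ and $D_\infty$ are division algebras, and we identify their
residue fields with $\F_{q^d}$. At the other places we identify $D_x$ with $M_d(k_x)$, so that a fixed
maximal order corresponds to $M_d(\cO_x)$. We write
\[
\mathbf G(k)=D^\times/k^\times,\qquad \mathbf G(\A)=D_\A^\times/\A^\times=G\times\mathbf G(\A'),
\]
where $\A'$ is the ring of adeles away from the place $1$. The space
$\mathbf G(k)\backslash\mathbf G(\A)$ is compact. Its spectrum is described by three theorems.
\begin{itemize}
\item The discrete automorphic representations $\Pi$ of $\GL_d(\A)$ correspond to the pairs
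$(\sigma,\ell)$ with $d=m\ell$ and $\sigma$ a unitary cuspidal automorphic representation of $\GL_m(\A)$.
The component $\Pi_x$ is the Langlands quotient of \eqref{eq:standard} for $\sigma_x$, and the central
characters satisfy $\omega_\Pi=\omega_\sigma^\ell$ (M{\oe}glin--Waldspurger \cite{MoWa}).
\item If $\omega_\sigma$ has finite order, all $\sigma_x$ are tempered
(Lafforgue \cite[Th\'eor\`eme VI.10]{Laf}).
\item There is a bijection $\Pi\mapsto\Pi'$ from the discrete $\Pi$ with $\Pi_0$ and $\Pi_\infty$
compatible to the discrete automorphic representations of $D_\A^\times$. It satisfies
$\Pi'_x=\LJ(\Pi_x)$ for $x\in\{0,\infty\}$ and $\Pi'_x=\Pi_x$ otherwise
(Badulescu--Roche \cite[Theorem 3.2]{BaRo}).
\end{itemize}

Now we define our levels. Let $\Xi$ be the group of characters of $\F_{q^d}^\times$ that are trivial on
$\F_q^\times$. For a subgroup $\Theta\subset\Xi\times\Xi$ we put
\[
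U_\Theta=\big\{(b_0,b_\infty)\in\cO_{D_0}^\times\times\cO_{D_\infty}^\times:
\theta_0(b_0)\theta_\infty(b_\infty)=1\text{ for all }(\theta_0,\theta_\infty)\in\Theta\big\}.
\]
For a finite set $S$ of places, disjoint from $\{0,1,\infty\}$, let $K(\Theta,S)\subset\mathbf G(\A')$ be
the image of
\[
U_\Theta\times\prod\nolimits_{w\in S}J_{1,w}\times\prod\nolimits_{w\notin S\cup\{0,1,\infty\}}\GL_d(\cO_w),
\]
where $J_{1,w}$ is the group $J_1$ for the field $k_w$. This is a compact open subgroup. We consider the
unitary $G$-representation
\[
\cL(\Theta,S)=L^2\big(\mathbf G(k)\backslash\mathbf G(\A)\big)^{K(\Theta,S)}.
\]
We call $(\theta_0,\theta_\infty)\in\Xi\times\Xi$ \emph{balanced} if $\theta_0$ and $\theta_\infty$ have
the same degree $m$ and $1<m<d$. Then $\theta_x=\chi_x\circ\Nm$ with $\chi_x$ a regular character of
$\F_{q^m}^\times$. We say that a balanced pair is \emph{neutral} if $\chi_0\chi_\infty$ is trivial on
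$\F_q^\times$, and that it is \emph{dual} if $\chi_\infty\sim\chi_0^{-1}$.

\begin{thm}\label{thm:criterion}
The set $\mathrm{Exc}(\Theta)$ of isomorphism classes of exceptional subrepresentations of
$\cL(\Theta,S)$ does not depend on $S$. It has the following properties.
\begin{enumerate}[(a)]
\item $\mathrm{Exc}(\Theta)$ is nonempty if and only if $\Theta$ contains a balanced pair.
\item $\mathrm{Exc}(\Theta)$ has an Iwahori-spherical member if and only if $\Theta$ contains a neutral
pair. If that pair has degree $m$, then $\mathrm{Exc}(\Theta)$ contains $u(\sigma_1,d/m)$ for some
irreducible tempered representation $\sigma_1$ of $\GL_m(F)$ with $\sigma_1^{J_1}\ne0$.
\item $\mathrm{Exc}(\Theta)$ has a spherical member if and only if $\Theta$ contains a dual pair.
\end{enumerate}
\end{thm}
\begin{proof}
The irreducible subrepresentations of $\cL(\Theta,S)$ are the components $\Pi'_1$ of those automorphic
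$\Pi'$ which have trivial central character and a nonzero $K(\Theta,S)$-fixed vector. If $\Pi'$ comes from
$(\sigma,\ell)$, then $\Pi'_1=u(\sigma_1,\ell)$, and this is exceptional precisely when $m,\ell\ge2$.

Assume that $m,\ell\ge2$. By Lemma \ref{lem:parahoric}.b, the condition imposed by the level at a place
$w\notin\{0,1,\infty\}$ is that $\sigma_w$ be spherical, whether or not $w$ lies in $S$. The group
$U_\Theta$ contains the principal units of $D_0$ and of $D_\infty$, which are normal subgroups of
$D_0^\times$ and $D_\infty^\times$. So $\Pi'_0\otimes\Pi'_\infty$ has a nonzero $U_\Theta$-fixed vector if
and only if both factors are tame and the product contains an element of $\Theta$. With
Lemma \ref{lem:transfer} we find that the exceptional subrepresentations of $\cL(\Theta,S)$ are exactly the
$u(\sigma_1,\ell)$, where $d=m\ell$ with $m,\ell\ge2$ and $\sigma$ is a cuspidal automorphic
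representation of $\GL_m(\A)$ such that
\begin{enumerate}[(1)]
\item $\omega_\sigma^\ell=1$,
\item $\sigma_w$ is spherical for all $w\notin\{0,1,\infty\}$,
\item $\sigma_0,\sigma_\infty$ have types $\chi_0,\chi_\infty$ with
$(\chi_0\circ\Nm,\chi_\infty\circ\Nm)\in\Theta$.
\end{enumerate}
These conditions do not involve $S$.

\textbf{Necessity.} The pair in (3) is balanced. If $u(\sigma_1,\ell)$ is Iwahori-spherical, then so is
$\sigma_1$, by Lemma \ref{lem:parahoric}.a. Then $\omega_\sigma$ is unramified outside $\{0,\infty\}$, and
\[
1=\omega_\sigma(c)=\chi_0(c)\chi_\infty(c)\qquad\text{for all }c\in\F_q^\times\subset k^\times .
\]
So the pair is neutral. If $u(\sigma_1,\ell)$ is spherical, then so is $\sigma_1$, by
Lemma \ref{lem:parahoric}.b. In that case Lemma \ref{lem:cuspforms}.b says that the pair is dual.

\textbf{Sufficiency.} Take a balanced pair of degree $m$ in $\Theta$. Put $\ell=d/m$ and
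$\tau_x=\tau_{\chi_x}$ for $x\in\{0,\infty\}$. For $c\in\F_q^\times$ we have
$\chi_x(c)^\ell=\theta_x(c)=1$. Let $\tau_1$ be any irreducible constituent of
$(\tau_0\otimes\tau_\infty)^\vee$. The central characters of $\tau_0,\tau_1,\tau_\infty$ have order
dividing $\ell$, so Lemma \ref{lem:cuspforms}.a provides a $\sigma$ which satisfies (1)--(3) and for which
$\sigma_1$ contains $\tau_1$. This proves (a). If the pair is dual we can take $\tau_1$ trivial, and
that proves (c).

Finally, suppose that the pair is neutral. All irreducible cuspidal $H$-representations have the same
restriction to the stabilizer of a nonzero vector \cite{Gel}. Since $\tau_0$ and $\tau_\infty^\vee$ also
have the same central character, their restrictions to the stabilizer of a line are isomorphic. Hence
$(\tau_0\otimes\tau_\infty)^\vee$ has a nonzero vector fixed by that group, and we can choose $\tau_1$ with
the same property. Then $\sigma_1^{J_1}\ne0$, which gives (b).
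\end{proof}

\section{Construction of the complexes}\label{sec:complexes}

\subsection{Towers of lattices} \

Let $G^0\subset G$ be the kernel of $g\mapsto\mathrm{val}(\det g)\bmod d$. It is the subgroup that
preserves the types of the vertices of $\cB$. By a \emph{twist} of a $G$-representation we will mean its
tensor product with a character of $G/G^0\cong\Z/d\Z$. Twisting preserves the properties of being
exceptional, spherical and Iwahori-spherical.

\begin{prop}\label{prop:tower}
Let $\pi\in\mathrm{Exc}(\Theta)$. There are cocompact lattices
$\Gamma_1\supset\Gamma_2\supset\cdots$ in $G^0$ such that, for all $n\ge1$:
\begin{enumerate}[(a)]
\item $L^2(\Gamma_n\backslash G)$ contains all twists of $\pi$,
\item every exceptional subrepresentation of $L^2(\Gamma_n\backslash G)$ is a twist of a member of
$\mathrm{Exc}(\Theta)$,
\item every nontrivial element of $\Gamma_n$ moves every vertex of $\cB$ over a graph distance larger
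than $n+1$.
\end{enumerate}
\end{prop}
By (c), $\Gamma_n\backslash\cB$ is a finite simplicial complex with universal cover $\cB$, and its
injectivity radius tends to infinity with $n$.
\begin{proof}
For $h\in\mathbf G(\A')$, the group $\Lambda_h(S)=\mathbf G(k)\cap hK(\Theta,S)h^{-1}$ is a cocompact
lattice in $G$. We have
\[
\cL(\Theta,S)\cong\bigoplus\nolimits_h L^2(\Lambda_h(S)\backslash G),
\]
where $h$ runs through representatives of the finite set
$\mathbf G(k)\backslash\mathbf G(\A')/K(\Theta,S)$. Fix $h$ such that $\pi$ occurs in
$L^2(\Lambda_h(\emptyset)\backslash G)$, and put $\Gamma(S)=\Lambda_h(S)\cap G^0$. Every character of
$\Lambda_h(S)/\Gamma(S)$ extends to $G/G^0$, so $L^2(\Gamma(S)\backslash G)$ is a direct sum of twists of
$L^2(\Lambda_h(S)\backslash G)$. By Theorem \ref{thm:criterion}, every $\Gamma(S)$ satisfies (b). The space
$L^2(\Gamma(S)\backslash G)$ contains $L^2(\Lambda_h(\emptyset)\backslash G)$ and is stable under
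multiplication by characters of $G/G^0$. So (a) holds as well.

The group $\Gamma=\Gamma(\emptyset)$ acts properly and cocompactly on $\cB$. Hence only finitely many of
its conjugacy classes move some vertex over a distance at most $n+1$. To obtain (c) with
$\Gamma_n=\Gamma(S_n)$, for suitable $S_1\subset S_2\subset\cdots$, it suffices to prove the following.

\textbf{Claim.} For every $\gamma\in\Gamma\setminus\{1\}$ there is a place $w\notin\{0,1,\infty\}$ such that
$\Gamma(\{w\})$ contains no conjugate of $\gamma$.

Lift $\gamma$ to $y\in D^\times$. The valuation of $\Nrd(y)$ is divisible by $d$ at every place. At $1$
this holds because $\gamma\in G^0$. At $x\neq1$ it holds because $y$ lies in the product of $k_x^\times$
and a compact subgroup of $D_x^\times$. Every divisor of degree zero on $\mathbb P^1$ is principal, so
after multiplying $y$ by an element of $k^\times$ we may assume that $\Nrd(y)\in\F_q^\times$. Then $y$ is
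conjugate to an element of $\GL_d(\cO_w)$ for every $w\notin\{0,1,\infty\}$. In particular its minimal
polynomial has coefficients in $\cO_w$.

The field $k(y)$ is not purely inseparable over $k$. Indeed, let $p$ be the characteristic and suppose that
$y^{p^e}=c\in k$. Then $c^d=\Nrd(y)^{p^e}$ is constant, so $c\in\F_q^\times$ and $c=b^{p^e}$ with
$b\in\F_q^\times$. This gives $(y-b)^{p^e}=0$ and hence $y=b$, contrary to $\gamma\ne1$.

Thus the minimal polynomial of $y$ is $P(X^{p^e})$, where $e\ge0$ and $P$ is irreducible and separable of
degree at least two. A transitive permutation group on a finite set with at least two points contains an
element without fixed points. By the Chebotarev density theorem there are infinitely many $w$ such that
$P$ has no root in the residue field at $w$. Take such a $w$ outside $\{0,1,\infty\}$. The reduced
characteristic polynomial of $y$ is a power of $P(X^{p^e})$, so it has no root in that residue field
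either.

If a conjugate of $\gamma$ belonged to $\Gamma(\{w\})$, then $cy$ would be conjugate to an element of
$J_{1,w}$ for some $c\in k_w^\times$. Comparing determinants shows that $c$ is a unit, so we may take $c=1$.
But the reduction of any element of $J_{1,w}$ stabilizes a line, and therefore has an eigenvalue in the
residue field. This contradiction proves the claim.
\end{proof}

\subsection{The choice of characters} \

It remains to find groups $\Theta$ to which Theorem \ref{thm:criterion} applies. Since $\Theta$ is a group,
we have to control all powers of a given pair.

\begin{lem}\label{lem:characters}
Let $d$ be composite and suppose that $(d,q)$ is not one of $(4,2)$, $(4,3)$, $(4,5)$, $(8,2)$, $(8,3)$.
Then $\Xi\times\Xi$ has a cyclic subgroup $\Theta$ which contains a neutral pair and no dual pair.
\end{lem}
\begin{proof}
We will find a divisor $m$ of $d$ with $1<m<d$ and regular characters $\chi_0,\chi_\infty$ of
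$\F_{q^m}^\times$, both trivial on $\F_q^\times$, such that for all $i\in\Z$:
\begin{equation}\label{eq:powers}
\chi_\infty^i\sim\chi_0^{-i}\quad\Longrightarrow\quad\chi_0^i=1 .
\end{equation}
Then the group generated by $(\chi_0\circ\Nm,\chi_\infty\circ\Nm)$ is as required. The characters of
$\F_{q^m}^\times/\F_q^\times$ form a cyclic group of order $(q^m-1)/(q-1)$.

Call a prime $s$ \emph{large for $m$} if $q$ has order $m$ modulo $s$ and $s>m+1$. Such a prime divides
$(q^m-1)/(q-1)$, and there is a $b\in(\Z/s\Z)^\times$ which is not a power of $q$. Take $\chi_0$ of order
$s$ and $\chi_\infty=\chi_0^{-b}$. These characters are regular and satisfy \eqref{eq:powers}.

\textbf{Case (i): $d$ has an odd prime factor $m$.}\\
By Zsigmondy's theorem there is a prime $s$ modulo which $q$ has order $m$. Then $s\equiv1\bmod m$, and
$s\ne m+1$ because $m+1$ is even and larger than $2$. So $s$ is large for $m$.

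\textbf{Case (ii): $d$ is a power of $2$ and $q\notin\{2,3,5\}$.}\\
We take $m=2$. Any prime factor $s\ge5$ of $q+1$ is large for $2$. If there is no such factor, then $q+1$
is divisible by $8$, $9$ or $12$, because $q+1\notin\{3,4,6\}$. Accordingly we take
$(\chi_0,\chi_\infty)$ of orders $(8,4)$, $(9,3)$ or $(4,3)$. These characters are regular, since their
orders divide $q+1$ and exceed $2$. In each case $\chi_0^i$ and $\chi_\infty^i$ have the same order only if
both are trivial, which implies \eqref{eq:powers}.

\textbf{Case (iii): $d$ is a power of $2$ and $q\in\{2,3,5\}$.}\\
If $q=5$, then $d\ge8$ and $13$ is large for $m=4$. If $q=2$ or $q=3$, then $d\ge16$, and $17$ or $41$
respectively is large for $m=8$.
\end{proof}

For example, when $d=q=4$ one can take $\chi_0$ of order $5$ on $\F_{16}^\times$ and
$\chi_\infty=\chi_0^2$. When $d=6$ and $q=2$ one can take $\chi_0=\chi_\infty$ of order $7$ on
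$\F_8^\times$.

\begin{thm}\label{thm:main}
Let $(d,q)$ be as in Lemma \ref{lem:characters}. There is a tower of finite simplicial complexes
$X_n=\Gamma_n\backslash\cB$, with injectivity radius tending to infinity, such that the following hold.
\begin{enumerate}[(a)]
\item Every $X_n$ is Ramanujan.
\item For some factorization $d=m\ell$ with $m,\ell\ge2$, one representation $\pi$ of the form
\eqref{eq:shape} occurs in $L^2(\Gamma_n\backslash G)$ for all $n$.
\item No $X_n$ is Ramanujan in dimension $1$, and no $X_n$ is strongly Ramanujan.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\Theta$ from Lemma \ref{lem:characters}. By Theorem \ref{thm:criterion}, $\mathrm{Exc}(\Theta)$ has no
spherical member, but it contains some $\pi=u(\sigma_1,\ell)$ with $\sigma_1^{J_1}\ne0$. As $\pi$ is not
spherical, neither is $\sigma_1$. Lemma \ref{lem:parahoric}.c shows that $\pi$ has the form
\eqref{eq:shape} and that $\pi^{J_\ell}\ne0$. Proposition \ref{prop:tower}, applied to $\pi$, gives a tower
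that satisfies (a) and (b).

The image $J$ of $J_\ell$ in $G$ is the pointwise stabilizer of an edge. Let $J^+$ be the setwise
stabilizer. The group $J^+/J$ embeds in $G/G^0$, so some twist of $\pi$ has a nonzero $J^+$-fixed vector.
This twist is exceptional and Iwahori-spherical, and it occurs in $L^2(\Gamma_n\backslash G)$ by
Proposition \ref{prop:tower}.a. That proves (c).
\end{proof}

Let us translate part (c) into a statement about eigenvalues. With $J$ as in the proof, $G/J$ is a
$G$-orbit of directed edges of $\cB$. The Hecke algebra $\mathcal H(G,J)$ is the algebra of $G$-equivariant
operators of finite range on functions on these edges. An eigenvalue on a quotient is called nontrivial if
it has an eigenfunction orthogonal to all one-dimensional subrepresentations of
$L^2(\Gamma_n\backslash G)$.

\begin{cor}\label{cor:operator}
There are a self-adjoint $A\in\mathcal H(G,J)$ and a number $\lambda>\|A\|_{\ell^2(G/J)}$ such that
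$\lambda$ is a nontrivial eigenvalue of $A$ on every $X_n$.
\end{cor}
\begin{proof}
Suppose that $\|\pi(f)\|\le\|f\|_{\ell^2(G/J)}$ for all $f\in\mathcal H(G,J)$. Then the positive definite
function of a unit vector in $\pi^J$ extends to a state of the reduced $C^*$-algebra of $G$, so $\pi$ is
tempered. That is false, so some $f$ violates the inequality. Take $A=f^* * f$ and $\lambda=\|\pi(f)\|^2$,
which is an eigenvalue of $A$ on the finite dimensional space $\pi^J$.
\end{proof}

Another choice of $\Theta$ gives Theorem \ref{thm:C}.

\begin{thm}\label{thm:complete}
Suppose that $4\mid d$ and $q\equiv3\bmod4$. There is a tower of finite simplicial quotients of $\cB$, with
injectivity radius tending to infinity, which are strongly Ramanujan and not completely Ramanujan.
\end{thm}
\begin{proof}
Let $2^e$ be the largest power of $2$ dividing $q+1$, so $e\ge2$. Take characters $\chi_0$ and
$\chi_\infty$ of $\F_{q^2}^\times$, of orders $4$ and $2^{e+1}$. Both are regular. The first is trivial on
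$\F_q^\times$, while the restriction of the second to $\F_q^\times$ has order $2$. As $d/2$ is even, both
$\chi_x\circ\Nm$ lie in $\Xi$. Let $\Theta$ be generated by this balanced pair.

For even $i$ the character $\chi_0^i$ has degree one, so the $i$-th power of the generator is not balanced.
For odd $i$ that power has degree two, and $(\chi_0\chi_\infty)^i$ is nontrivial on $\F_q^\times$. Hence
$\Theta$ contains no neutral pair. By Theorem \ref{thm:criterion}, $\mathrm{Exc}(\Theta)$ is nonempty and
has no Iwahori-spherical member. Now apply Proposition \ref{prop:tower}.
\end{proof}

\section{Geodesic flows}\label{sec:flows}

Let $\cO$ be the ring of integers of $F$, with uniformizer $\varpi$. For $1\le j\le d-1$, a \emph{pointed
$j$-cell} of $\cB$ is a homothety class of chains of lattices
\[
L_0\supsetneq L_1\supsetneq\cdots\supsetneq L_j\supsetneq\varpi L_0
\]
in $F^d$. Its type is $(n_1,\dots,n_j;r)$, where $n_i=\dim L_{i-1}/L_i$ and $r=\dim L_j/\varpi L_0$. Its
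\emph{geodesic successors} are the pointed cells $(L_1,\dots,L_j,L_{j+1})$ with
\[
L_j/\varpi L_1=L_{j+1}/\varpi L_1\oplus\varpi L_0/\varpi L_1 .
\]
There are $q^{n_1r}$ of these, all of type $(n_2,\dots,n_j,n_1;r)$. Summation over the successors defines a
$G$-equivariant operator $T_{j,r}$ on functions on the pointed $j$-cells with a given $r$. For $r=d-j$ this
is the geodesic $j$-flow of \cite{LLP}, up to the choice of orientation. The \emph{chamber flow}
$T_{d-1,1}$ is the adjacency operator of a $q$-regular digraph.

On a finite quotient $X=\Gamma\backslash\cB$ the zeta function of the flow is $\det(1-uT_{j,r})^{-1}$. We say
that it satisfies the \emph{Riemann hypothesis} if every eigenvalue $\lambda$ of $T_{j,r}$ on $X$ satisfies
\begin{equation}\label{eq:RH}
|\lambda|^j=q^{r(d-r)}\qquad\text{or}\qquad|\lambda|^j\le q^{r(d-r)/2}.
\end{equation}
For $r=d-j$ this says that the flow is a Ramanujan digraph in the sense of \cite{LLP}.

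\subsection{Eigenvalues and Jacquet modules} \

Let $Q=MN$ be the block upper triangular subgroup of $\GL_d(F)$ with $M=\GL_{d-r}(F)\times\GL_r(F)$, and let
$r_N$ be the normalized Jacquet functor. Let $\rho$ be an irreducible Iwahori-spherical representation of
$\GL_d(F)$ or of $M$. We call $e\in\R^d$ an \emph{exponent} of $\rho$ if a character with absolute value
$\nu^{e_1}\otimes\cdots\otimes\nu^{e_d}$ occurs in its normalized Jacquet module for the upper triangular
Borel subgroup. For instance, $\one_\ell$ has the exponent $(\frac{1-\ell}2,\dots,\frac{\ell-1}2)$ and
$\St_2$ has the exponent $(\frac12,-\frac12)$. By the geometric lemma, the exponents of a product are the
shuffles of the exponents of its factors.

The next lemma is an instance of Casselman's description of Jacquet modules by Hecke operators \cite{Cas}.
Closely related computations appear in \cite{Kan,Kam}.

\begin{lem}\label{lem:eigenvalues}
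The absolute values of the nonzero eigenvalues of $T_{j,r}^j$ on $X$ are the numbers
\[
q^{\,r(d-r)/2+e_{d-r+1}+\cdots+e_d},
\]
where $e$ runs through the exponents of certain irreducible subquotients $\rho\otimes\rho'$ of $r_N(\pi)$,
for irreducible Iwahori-spherical $\pi\subset L^2(\Gamma\backslash G)$. In every subquotient that
contributes, $\rho'$ is spherical. For the chamber flow all subquotients contribute.
\end{lem}
\begin{proof}
The operator $T_{j,r}^j$ preserves types, so we fix a type. Let $L_i$ be obtained from $\cO^d$ by multiplying
the first $n_1+\cdots+n_i$ coordinates by $\varpi$. Let $c=(L_0,\dots,L_j)$ and let $J_c\subset\GL_d(\cO)$ be
the stabilizer of all these lattices. The functions on pointed cells of $X$ of this type form the space
$L^2(\Gamma\backslash G)^{J_c}$.

Put $z=\mathrm{diag}(\varpi I_{d-r},I_r)$ and $N_c=N\cap J_c$. The sequence
\[
L_0,\ \dots,\ L_j=zL_0,\ zL_1,\ \dots,\ zL_j
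\]
is a path of $j$ geodesic steps from $c$ to $zc$. Its translates under $N_c$ also start in $c$, and they have
$[N_c:zN_cz^{-1}]=q^{r(d-r)}$ different endpoints. The total number of paths of $j$ steps from $c$ is
$\prod_iq^{n_ir}=q^{r(d-r)}$, so there are no others. Hence $T_{j,r}^j$ acts on $\pi^{J_c}$ by
\[
\xi\mapsto q^{r(d-r)}\int_{N_c}\pi(uz)\xi\,du ,
\]
where $N_c$ has volume one.

The group $J_c$ has an Iwahori decomposition with respect to $Q$. By Jacquet's lemma
\cite[Theorem 3.3.3]{Cas}, the projection $\pi^{J_c}\to r_N(\pi)^{J_c\cap M}$ is surjective. It intertwines
$T^j_{j,r}$ with the action of
\[
q^{r(d-r)}\delta_Q^{1/2}(z)\,z=q^{r(d-r)/2}z .
\]
On its kernel $T^j_{j,r}$ is nilpotent, because the groups $z^{-n}N_cz^n$ exhaust $N$. So the subquotients
that contribute are those with a nonzero $J_c\cap M$-fixed vector. The group $J_c\cap M$ contains
$\GL_r(\cO)$, and for the chamber flow it is an Iwahori subgroup of $M$. Finally, $z$ acts on a subquotient
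with exponent $e$ by a scalar of absolute value $q^{-e_1-\cdots-e_{d-r}}$, and $e_1+\cdots+e_d=0$.
\end{proof}

\subsection{The Riemann hypothesis} \

\begin{thm}\label{thm:RH}
Let $X_n$ be a complex from the proof of Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item If $d>4$, the chamber flow on $X_n$ has an eigenvalue $\lambda$ with $\sqrt q<|\lambda|<q$. Its zeta
function therefore violates the Riemann hypothesis.
\item If $d=4$, then \eqref{eq:RH} holds on $X_n$ for all $j$ and $r$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $\pi$ be as in Theorem \ref{thm:main}.b. By Lemma \ref{lem:eigenvalues}, every exponent $e$ of $\pi$
yields an eigenvalue of the chamber flow with
\[
|\lambda|=q^{1/2+e_d/(d-1)} .
\]
It suffices to find an exponent with $0<e_d<(d-1)/2$. By \eqref{eq:shape} and \eqref{eq:zelevinsky}, $\pi$ is a
subquotient of
\[
\eta\nu^{-1/2}\one_\ell\times\eta\nu^{1/2}\one_\ell\times\eta_3\one_\ell\times\cdots\times\eta_m\one_\ell .
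\]
Hence every exponent has $e_d\in\{\frac{\ell-2}2,\frac{\ell-1}2,\frac\ell2\}$, and in particular
$e_d\le d/4<(d-1)/2$. If $\ell\ge3$, all three values are positive. If $\ell=2$, then $m\ge3$ because $d>4$. In
that case the last factor in \eqref{eq:shape} is $\eta_m\one_2$, so $\pi$ has an exponent with $e_d=1/2$.

(b) We check the contribution of each irreducible Iwahori-spherical subrepresentation $\pi$ of
$L^2(\Gamma_n\backslash G)$. Write $|e|_r=e_{d-r+1}+\cdots+e_d$. If $\pi$ is a character, then
$|e|_r=r(d-r)/2$, which gives the first alternative in \eqref{eq:RH}. In the other cases we have to show
that $|e|_r\le0$ for the exponents that contribute. For tempered $\pi$ this is Casselman's criterion.

Let $\pi$ be exceptional. By Proposition \ref{prop:tower}.b and the proof of Theorem \ref{thm:criterion}, it is
a twist of $u(\sigma_1,2)$ with $\sigma_1$ a tempered representation of $\GL_2(F)$. By
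Lemma \ref{lem:parahoric} and Theorem \ref{thm:main}.a, $\sigma_1$ is Iwahori-spherical and not spherical. So
$\pi=\eta\,u(\St_2,2)$ for a unitary unramified character $\eta$.

By \eqref{eq:standard}, every exponent of $\pi$ is a shuffle of $(1,0)$ and $(0,-1)$. By
\eqref{eq:zelevinsky} it is also a shuffle of $(-1,0)$ and $(0,1)$. That leaves only
\[
(0,1,-1,0)\qquad\text{and}\qquad(0,-1,1,0).
\]
We see that $|e|_r\le0$, except when $r=2$ and $e=(0,-1,1,0)$. Let $\rho\otimes\rho'$ be an irreducible
subquotient of $r_N(\pi)$ with this exponent. All exponents of $\rho'$ have the same sum, so $(1,0)$ is its only
exponent. An irreducible spherical representation of $\GL_2(F)$ is a character or a full principal series, and
so has an exponent $(e_3,e_4)$ with $e_3\le e_4$. Hence $\rho'$ is not spherical, and by
Lemma \ref{lem:eigenvalues} this subquotient does not contribute.
\end{proof}

\end{document}
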